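\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\gm}{\gamma}
\newcommand{\Lnc}{\Lambda_{\mathrm{nc}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
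\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Einf}{Einf}
\DeclareMathOperator{\supp}{supp}

\title[A normal form for non-transitive random maps]{Equilibrium states and a normal form for non-transitive random open and closed interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random piecewise monotone interval maps, with or without holes, under the sole dynamical assumption that the potential is contracting. We assume no covering property, no full branch and no bound on contiguous non-full branches. We prove that there are finitely many ergodic relative equilibrium states. Each splits into finitely many pieces with exponential decay of correlations, and the total number of pieces is the multiplicity of the top Lyapunov exponent of the transfer operator cocycle. This yields necessary and sufficient conditions for the random Ruelle--Perron--Frobenius theorem on the space of functions of bounded variation. For random Manneville--Pomeau maps we obtain the optimal range $0\le t<1$ of geometric potentials.
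\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a single piecewise monotone interval map with a weight of bounded variation, one inequality governs the thermodynamic formalism. Suppose that the largest weight of an orbit segment grows at a rate $\phi^+$ smaller than the pressure $\Lm$. Then the transfer operator is quasi-compact, and there are finitely many ergodic equilibrium states, each exponentially mixing up to a period \cite{HK,BK}. Transitivity plays no role.

For random maps, the available results impose further hypotheses, which force uniqueness from the outset. Decay of correlations was proved under covering conditions in \cite{Buzzi99,AFGTV1}, and for smooth non-uniformly expanding maps in \cite{SSV}. The results for open systems in \cite{AFGTV2,Nan} follow \cite{LSV98,LMD}. They require a bound on the number of contiguous cylinders of zero conformal mass, and an integrability condition on the masses of the other cylinders. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGTV} removed transitivity for maps with a full branch and a \emph{strongly contracting} potential, that is, when the full branches outweigh both the oscillation of the potential and the number of contiguous non-full branches. They point out, as did Buzzi \cite{Buzzi99}, that the random theory lacks a decomposition into irreducible components comparable to the normal form of a non-negative matrix.

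Parts of such a decomposition are known in special cases. For the geometric potential of a closed map that expands on average, there are finitely many ergodic absolutely continuous invariant measures \cite{Buzzi00}. For factors of shifts of finite type, there are finitely many ergodic relative equilibrium states \cite{PQS,AAY}, and Antonioli, Hong and Quas \cite{AHQ} showed that their number, counted with multiplicity, is the dimension of the top Oseledets space.

In this work we construct the decomposition assuming only $\phi^+<\Lm$, and use it to determine exactly when the Ruelle--Perron--Frobenius (RPF) theorem holds. The setting and the definitions are in \S\ref{S:setting}, and more detailed statements are in \S\ref{S:main}. Below, $\Lnc$ is the pressure of the intervals whose images never cover $I$.

\begin{thm}
Let $\cL_\om$ be the transfer operator of a random open or closed interval map $\{(T_\om,H_\om)\}$ with potential $\{\phi_\om\}$, as in \S\ref{S:setting}.
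\begin{enumerate}[(A)]
\item Suppose that $\phi^+<\Lm$. Then $\Lm=\max_\mu\big(h_\mu(T)+\int\phi\,d\mu\big)$, and the relative equilibrium states are the convex combinations of finitely many ergodic ones. These split into a total of $D<\infty$ mutually singular pieces $\mu_{\om,1},\dots,\mu_{\om,D}$, which $T_\om$ permutes according to a measurable permutation $\pi_\om$. There are a tempered $C_\om$ and $r<1$ such that, for bounded $f$ and $h\in\BV$,
\[
\big|\mu_{\om,j}(f\circ T_\om^{(n)}\cdot h)-\mu_{\sg^n\om,\pi_\om^{(n)}j}(f)\,\mu_{\om,j}(h)\big|\le C_\om r^n\sup|f|\,\|h\|_{\BV}.
\]
The top Lyapunov exponent of $\{\cL_\om\}$ on $\BV$ is $\Lm$, and its multiplicity is $D$.
\item The cocycle $\{\cL_\om\}$ has an RPF decomposition if and only if $\phi^+<\Lm$ and $D=1$.
\item Suppose that the maps are onto and that the infimum of the potential is integrable. Then $\{\cL_\om\}$ has an RPF decomposition with density bounded away from zero if and only if $\Lnc<\Lm$. In that case all conclusions of the Main Theorem of \cite{AFGTV} hold. Every strongly contracting potential satisfies $\Lnc<\Lm$.
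\end{enumerate}
\end{thm}

Part (A) applies, for example, to the zero potential of every random map of positive topological entropy. The examples in \S\ref{S:examples} show that its form cannot be simplified. Uniqueness may fail in the presence of full branches, and there may be no conformal measure until the driving system is extended by the permutations $\pi_\om$. For random intermittent maps, the range $0\le t<\log2/\log3$ of \cite{AFGTV} becomes $0\le t<1$, which is optimal. We need neither countability of the family of maps nor a topology on the driving system. As in \cite{AFGTV}, each map has finitely many branches; we do not treat the countably branched maps of \cite{AFGTV1,Nan}.

Our argument reverses the usual order of construction. We first obtain equilibrium states, by Misiurewicz's method \cite{Mis}. We then separate their pieces by the closures of tail equivalence classes, and count these closures with an entropy estimate for images of cylinders, in the spirit of \cite{Hofbauer,Buzzi97,PQS}. The density and the conformal measure of a piece are recovered from the equilibrium state by a quantitative version of Ledrappier's convexity argument \cite{Led}. Exponential convergence comes from Buzzi's good and bad blocks \cite{Buzzi99} and a Doeblin--Harris argument of the type in \cite{HM}.

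\section{Notation and setting}\label{S:setting}

Let $I$ be a compact interval. For a function $f$ and an interval $Z$, put $\|f\|_Z=\var_Zf+\sup_Z|f|$ and $\|f\|=\|f\|_I$. These norms are submultiplicative. For a finite non-atomic measure $\eta$ on $I$, put
\[
\|f\|_\eta=\inf\{\|\tilde f\|:\tilde f=f\ \ \eta\text{-a.e.}\}.
\]
The space $\BV$ and its norm $\|\cdot\|_\BV$ correspond to Lebesgue measure, and $\Einf$ is the Lebesgue essential infimum. Two functions of bounded variation that agree Lebesgue almost everywhere differ on a countable set, so $\|f\|_\eta\le\|f\|_\BV$ for such functions.

Let $\sg$ be an invertible, ergodic, measure preserving transformation of a complete probability space $(\Om,m)$. For each $\om$, let $\cZ_\om$ be a finite family of disjoint open subintervals of $I$, the \emph{branches}, with union $X_\om$. Let $T_\om:X_\om\to I$ be continuous and strictly monotone on each branch. The \emph{hole} is $H_\om=I\setminus X_\om$, and the map is \emph{closed} if the hole is finite. The \emph{weight} $g_\om$ has bounded variation, vanishes on $H_\om$, and satisfies $g_\om(x)=\min\{g_\om(x^-),g_\om(x^+)\}>0$ on $X_\om$. The \emph{potential} is $\phi_\om=\log g_\om$. We assume that the branches depend measurably on $\om$, that $T_\om(x)$ and $g_\om(x)$ are jointly measurable, and that
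\begin{equation}\label{eq:standing}
\log^+\#\cZ_\om,\quad\log^+\|g_\om\|\in L^1(m).
\end{equation}
Placing the endpoints of branches in the hole, and taking the lower semicontinuous version of the weight, affects neither the transfer operator on $\BV$ nor any non-atomic measure. With these conventions the setting contains that of \cite{AFGTV}.

Let $T_\om^{(n)}=T_{\sg^{n-1}\om}\circ\dots\circ T_\om$, defined on the set $X_{\om,n}$ of points that survive $n$ steps, and let $X_{\om,\infty}=\bigcap_nX_{\om,n}$. We write $T_\om^{(n)}A$ for the image of $A\cap X_{\om,n}$, and $T$ for the skew product. The \emph{cylinders} $Z\in\cZ_\om^{(n)}$ are the non-empty open intervals of points that follow a given sequence of $n$ branches, and $Z_\om^{(n)}(x)$ is the one containing $x$. Put $g_\om^{(n)}=\prod_{j<n}g_{\sg^j\om}\circ T_\om^{(j)}$ on $X_{\om,n}$, and $g_\om^{(n)}=0$ elsewhere. The transfer operators are
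\[
\cL_\om^{(n)}f(y)=\sum_{x:\,T_\om^{(n)}x=y}g_\om^{(n)}(x)f(x),\qquad\cL_\om=\cL_\om^{(1)}.
\]
Products of scalars or permutations along an orbit are also written with a superscript $(n)$. Statements are meant for $m$-a.e.\ $\om$. We omit $\om$ when the fibre is clear; norms and measures are always taken in the fibre where the function lives.

Since $m$ is complete, suprema of jointly measurable quantities over points or intervals are measurable, and near-maximisers can be chosen measurably \cite[Chapter III]{CV}. Also, $\|f\|_\eta$ is the increasing limit of the norms of the finite sequences of $\eta$-averages of $f$ over the dyadic intervals of positive measure. It is therefore measurable in any parameter.

For an interval $J$, set
\[
S_{\om,n}(J)=\sum_{Z\in\cZ_\om^{(n)}}\sup_{Z\cap J}g_\om^{(n)},\qquad S_{\om,n}=S_{\om,n}(I).
\]
By Kingman's theorem, the following limits exist in $[-\infty,\infty)$ and are a.e.\ constant:
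\[
\Lm=\lim_{n\to\infty}\tfrac1n\log S_{\om,n},\qquad\phi^+=\lim_{n\to\infty}\tfrac1n\log\sup g_\om^{(n)}.
\]

\begin{definition}
The potential is \emph{contracting} if $\phi^+<\Lm$. We then write $\gm=\Lm-\phi^+$.
\end{definition}

In this case both numbers are finite, because $\Lm\le\phi^++\int\log^+\#\cZ_\om\,dm$. Since $\sup\cL_\om^{(n)}1\le S_{\om,n}$, the condition is implied by the contraction condition of \cite{AFGTV1}.

A measurable family $\cJ=\{\cJ_\om\}$ of collections of intervals is \emph{hereditary} if $\cJ_\om$ contains all points and all subintervals of its members, and $T_\om(J\cap Z)\in\cJ_{\sg\om}$ whenever $J\in\cJ_\om$ meets $Z\in\cZ_\om$. Then $S_{\om,n}(\cJ)=\sup_{J\in\cJ_\om}S_{\om,n}(J)$ is submultiplicative, and its growth rate $\Lm(\cJ)$ lies in $[\phi^+,\Lm]$. An interval $J$ is \emph{covering} at $\om$ if $I\setminus T_\om^{(n)}J$ is finite for some $n\ge1$. The non-covering intervals form a hereditary family, whose growth rate we denote by $\Lnc$.

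Let $\cP$ be the set of measurable families $\mu=\{\mu_\om\}$ of probability measures with $\mu_\om(H_\om)=0$ and $(T_\om)_*\mu_\om=\mu_{\sg\om}$. We regard them as $T$-invariant measures on $\Om\times I$. A \emph{(relative) equilibrium state} is an element of $\cP$ that maximises $h_\mu(T)+\int\phi\,d\mu$, where $h_\mu(T)$ is the fibre entropy \cite{KL}. A measurable function $C>0$ is \emph{tempered} if $\frac1n\log C_{\sg^n\om}\to0$ as $|n|\to\infty$.

\begin{definition}\label{def:rpf}
An \emph{RPF decomposition} is a measurable family $(\psi_\om,\nu_\om,\lm_\om)$, where $0\le\psi_\om\in\BV$ has tempered norm, $\nu_\om$ is a non-atomic probability measure and $\log\lm\in L^1(m)$, such that
\[
\nu_\om(\psi_\om)=1,\qquad\cL_\om\psi_\om=\lm_\om\psi_{\sg\om},\qquad\nu_{\sg\om}(\cL_\om f)=\lm_\om\nu_\om(f),
\]
and, for some tempered $C$, some $r<1$ and all $f\in\BV$,
\begin{equation}\label{eq:rpf}
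\big\|(\lm_\om^{(n)})^{-1}\cL_\om^{(n)}f-\nu_\om(f)\psi_{\sg^n\om}\big\|_\BV\le C_\om r^n\|f\|_\BV .
\end{equation}
\end{definition}

\section{Basic estimates}

\subsection{Tempered bounds}

\begin{lemma}\label{lem:temp}
\begin{enumerate}[(i)]
\item Let $R$ preserve a probability measure and let $u$ be finite and measurable. If the positive or the negative part of $u\circ R-u$ is integrable, then $u\circ R-u$ is integrable with integral $0$. If $R=\sg$, then $e^u$ is moreover tempered.
\item If $C$ is tempered and $\ep>0$, there is a tempered $C'$ with $C_{\sg^n\om}\le C'_\om e^{\ep|n|}$ for all $n\in\mathbb Z$.
\item If $a_{\om,n}\ge0$ is submultiplicative with $\log^+a_{\om,1}\in L^1(m)$, and $\chi$ exceeds its growth rate, then $a_{\om,n}\le C_\om e^{\chi n}$ for a tempered $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the truncations $u_K=\max\{-K,\min\{u,K\}\}$, the functions $(u_K\circ R-u_K)^\pm$ have equal integrals and increase to $(u\circ R-u)^\pm$. This and Birkhoff's theorem give (i). For (ii), apply (i) to the logarithm of $C'_\om=\sup_nC_{\sg^n\om}e^{-\ep|n|}$. For (iii), apply it to the logarithm of $C_\om=\sup_{n\ge0}a_{\om,n}e^{-\chi n}$, which satisfies $C_\om\le\max\{1,a_{\om,1}e^{-\chi}\}C_{\sg\om}$.
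\end{proof}

From now on $C_\om$ denotes a tempered function and $r$ a number in $(0,1)$, both of which may change from line to line. By (ii), a bound $Cr^n$ keeps its form when the starting fibre is moved by at most $n$ steps, or when it is multiplied by a quantity that is at most $Ce^{\ep n}$ for every $\ep>0$. We use this without further comment.

\subsection{Variation estimates and Lasota--Yorke inequalities}
Put
\[
v_{\om,n}=\max_{Z\in\cZ_\om^{(n)}}\|g_\om^{(n)}\|_Z,\qquad W_{\om,n}=\sum_{Z\in\cZ_\om^{(n)}}\|g_\om^{(n)}\|_Z .
\]
Both sequences are submultiplicative. Telescoping the product $g_\om^{(n)}$ gives
\[
W_{\om,n}\le S_{\om,n}+\sum_{j<n}S_{\om,j}\,\var(g_{\sg^j\om})\,S_{\sg^{j+1}\om,n-j-1},
\]
and the same bound for $v_{\om,n}$ with $\sup g^{(j)}$ in place of $S_j$. By Lemma~\ref{lem:temp}, $W_n$ has growth rate $\Lm$ and $v_n$ has growth rate $\phi^+$.

As in \cite{Rychlik}, $\|\cL^{(n)}(\ind_Zf)\|\le3\|fg^{(n)}\|_Z$ for each $Z\in\cZ^{(n)}$. Hence
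\begin{align}
\|\cL^{(n)}(\ind_Zf)\|&\le3v_n\big(2\var_Zf+\inf\nolimits_Z|f|\big),\label{eq:LYZ}\\
\|\cL^{(n)}f\|&\le3v_n\var f+3W_n\sup|f|\le3W_n\|f\|.\label{eq:LYsup}
\end{align}

\begin{lemma}\label{lem:supBV}
Suppose that $\Lm\le0$ and $\phi^+<0$. If $\sup|\cL_\om^{(n)}f|\le C_\om r^n\|f\|$ for all $n$ and all $f$ in some family, then $\|\cL_\om^{(n)}f\|\le C_\om r^n\|f\|$ on that family, with new $C$ and $r$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. By \eqref{eq:LYsup}, $\|\cL^{(n)}f\|\le9v_{\sg^k\om,n-k}W_{\om,k}\|f\|+3W_{\sg^k\om,n-k}\sup|\cL^{(k)}f|$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $\zeta$ be a finite non-atomic measure, possibly zero. If $f=0$ $\zeta$-a.e., then
\[
\sup|\cL_\om^{(n)}f|\le\|f\|\sup\{S_{\om,n}(J):\zeta(J)=0\}.
\]
\end{lemma}

\begin{proof}
Fix $y$. Place two preimages of $y$ in the same group when the interval between them is $\zeta$-null. The total weight of each group is at most the supremum on the right. Since $f$ has a zero between any two groups, the maxima of $|f|$ over the groups add up to at most $\|f\|$.
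\end{proof}

\section{Contracting potentials and the variational principle}\label{S:VP}

In \S\S\ref{S:VP}--\ref{S:constr} the potential is contracting. Number the branches from left to right, so that a word $w\in\NN^n$ determines a possibly empty cylinder $Z_\om(w)$. A \emph{law of length $n$} is a measurable family $\rho$ of probability vectors $\rho_\om$ on $\{w\in\NN^n:Z_\om(w)\ne\emptyset\}$. Let $\tau^j\rho$ be the law of the letters from position $j$ on, based at $\sg^j\om$. Define
\[
\cH_n(\rho)=-\int\sum_w\rho_\om(w)\log\rho_\om(w)\,dm,\qquad
F_n(\rho)=\cH_n(\rho)+\int\sum_w\rho_\om(w)\log\sup_{Z_\om(w)}g_\om^{(n)}\,dm .
\]
For longer laws, these are evaluated on the first $n$ letters. Then $F_n\le\int\log S_{\om,n}\,dm$ and $F_{n+k}(\rho)\le F_n(\rho)+F_k(\tau^n\rho)$. Also, $F_n$ is concave, and differs from an affine function by at most $\log2$ on each segment.

Give each coordinate $\rho(w)\in L^\infty(m)$ the weak* topology, which on bounded sets is the weak topology of $L^1(m)$. Only finitely many words occur for each $\om$, so the laws of length $n$ form a compact convex set. The function $F_n$ is upper semicontinuous in $L^1$ norm by Fatou's lemma. Being concave, it is also weakly upper semicontinuous.

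Let $\cM$ be the compact convex set of consistent, $\tau$-invariant sequences of laws. We view its elements as invariant random measures on $\NN^\NN$. On $\cM$, the function $F=\lim F_n/n=\inf F_n/n$ is affine and upper semicontinuous. With $h(\rho)=\lim\cH_n(\rho)/n$, we have
\begin{equation}\label{eq:Fbounds}
F(\rho)\le\Lm,\qquad F(\rho)\le h(\rho)+\phi^+ .
\end{equation}
Let $\cE=\{\rho\in\cM:F(\rho)=\Lm\}$.

\begin{lemma}\label{lem:avg}
Let $\rho^n$ be laws of length $n$ with $F_n(\rho^n)\ge n\Lm-O(1)$. Let $\bar\rho^{\,n,k}$ be the average over $0\le j\le n-k$ of the laws $\tau^j\rho^n$, restricted to $k$ letters. Then every cluster point of $(\bar\rho^{\,n,k})_{k\ge1}$ as $n\to\infty$ belongs to $\cE$.
\end{lemma}

\begin{proof}
A cluster point $\rho$ is consistent and invariant. Cut $[0,n)$ into blocks of length $k$ in each of the $k$ possible ways. Subadditivity and concavity give
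\[
kF_n(\rho^n)\le(n-k+1)F_k(\bar\rho^{\,n,k})+2k^2\int\log^+S_{\om,1}\,dm .
\]
By upper semicontinuity, $F_k(\rho)\ge k\Lm$ for every $k$.
\end{proof}

\begin{proposition}\label{prop:VP}
\begin{enumerate}[(i)]
\item The set $\cE$ is non-empty, compact and convex. Its extreme points are ergodic and have non-atomic fibres.
\item Every $\mu\in\cP$ satisfies $h_\mu(T)+\int\phi\,d\mu\le\Lm$. If equality holds, then the law of its itineraries lies in $\cE$.
\item Every $\rho\in\cE$ with non-atomic fibres is the itinerary law of a unique $\mu\in\cP$. For this measure, $h_\mu(T)+\int\phi\,d\mu=\Lm$ and $h_\mu(T)\ge\gm$, and $Z_\om^{(n)}(x)$ shrinks to $x$ almost everywhere.
\end{enumerate}
\end{proposition}

We call the equilibrium states in (iii) \emph{diffuse}. It will turn out that there are no others.

\begin{proof}
(i) Apply Lemma~\ref{lem:avg} to $\rho_\om^n(w)=\sup_{Z_\om(w)}g_\om^{(n)}/S_{\om,n}$, for which $F_n(\rho^n)=\int\log S_{\om,n}\,dm\ge n\Lm$. Thus $\cE\ne\emptyset$. Since $F$ is affine, an extreme point $\rho$ of $\cE$ is extreme in $\cM$, hence ergodic. The mass $\rho_\om(\{a\})$ of a sequence $a$ does not decrease along orbits, so it is a.e.\ constant. If this constant were positive, $\cH_n(\rho)$ would be bounded. This contradicts $h(\rho)\ge\gm$, which follows from \eqref{eq:Fbounds}.

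(ii) Let $\rho$ be the itinerary law of $\mu$. The first $n$ pullbacks of a partition of $I$ into $k$ intervals cut each $Z\in\cZ^{(n)}$ into at most $nk$ parts. Hence $h_\mu(T)=h(\rho)$, and $h_\mu(T)+\int\phi\,d\mu\le F(\rho)\le\Lm$.

(iii) For all but countably many admissible sequences, the closures of the corresponding cylinders shrink to a single point, which lies in all the open cylinders. Pushing $\rho$ forward by this coding gives $\mu$. Now
\[
\log\sup_{Z^{(n)}(x)}g^{(n)}\le\sum_{j<n}\sup_{Z^{(n-j)}(T^{(j)}x)}\phi .
\]
Almost every $x$ is a continuity point of $g_\om$, so $\int\sup_{Z^{(k)}(x)}\phi\,d\mu$ decreases to $\int\phi\,d\mu$ as $k\to\infty$. Therefore $\Lm=F(\rho)\le h_\mu(T)+\int\phi\,d\mu$, and (ii) gives equality.
\end{proof}

We will use one more entropy bound. Let $p$ be a probability vector on the cylinders of $\cZ_\om^{(N)}$ that meet an interval $J$. At most two of these are not contained in $J$, so
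\begin{equation}\label{eq:three}
-\sum_Zp(Z)\log p(Z)\le\log3+p(\{Z:Z\subset J\})\log\#\cZ_\om^{(N)} .
\end{equation}

\section{Primitive components}\label{S:prim}

For $x\in X_{\om,\infty}$, let $B(\om,x)$ be the closure of the tail class
\[
[x]_\om=\{x':T_\om^{(n)}x'=T_\om^{(n)}x\text{ for some }n\}.
\]
A closed set is determined by the rational open intervals that it meets, so $B$ is a measurable map into $\{0,1\}^\NN$. We have $[x]_\om=T_\om^{-1}[T_\om x]_{\sg\om}$, and $T_\om$ is continuous and open on $X_\om$. Hence
\begin{equation}\label{eq:B}
B(\om,x)\cap X_\om=T_\om^{-1}B(\sg\om,T_\om x),\qquad B(\om,x)=\overline{T_\om^{-1}B(\sg\om,T_\om x)} .
\end{equation}
Iterating the first identity shows that, for $x,x'\in X_{\om,\infty}$,
\begin{equation}\label{eq:order}
x'\in B(\om,x)\quad\Longrightarrow\quad B(\om,x')\subset B(\om,x).
\end{equation}

\begin{definition}
A diffuse equilibrium state $\mu$ is \emph{primitive} if $B(\om,\cdot)$ is $\mu_\om$-a.e.\ equal to a single set $B_\om$.
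\end{definition}

\begin{lemma}\label{lem:count}
There is a number $D_*$ with the following property. Let $\mu^1,\dots,\mu^k$ be random probability measures whose average is a diffuse equilibrium state. Suppose that, for independent points $x_i$ with laws $\mu^i_\om$, the sets $B(\om,x_i)$ are almost surely distinct. Then $k\le D_*$.
\end{lemma}

\begin{proof}
Let $\mu$ be the average, and fix $N$ with $N\gm>\log3$. Consider the event
\[
E_n=\big\{(\om,x):Z^{(N)}_{\sg^n\om}(T_\om^{(n)}x)\subset T_\om^{(n)}Z_\om^{(n)}(x)\big\}.
\]
The difference $\cH_{n+N}-\cH_n$ is the conditional entropy of $N$ letters given the previous $n$, and it is at least $Nh_\mu(T)\ge N\gm$. Applying \eqref{eq:three} to the images of the $n$-cylinders gives
\begin{equation}\label{eq:En}
N\gm-\log3\le\int\ind_{E_n}\log\#\cZ^{(N)}_{\sg^n\om}\,d\mu .
\end{equation}

Let $i\ne j$. By \eqref{eq:order}, one of the two points, say $x_j$, lies outside the set $B$ of the other. For large $n$, the cylinder $Z^{(n)}(x_j)$ is then disjoint from $[x_i]$, so $T^{(n)}x_i\notin T^{(n)}Z^{(n)}(x_j)$. Thus, outside an event whose probability tends to $0$, the points $x_i$ that satisfy $E_n$ lie at time $n$ in distinct $N$-cylinders. Multiply \eqref{eq:En} by $k$ and let $n\to\infty$. Since $\log\#\cZ^{(N)}$ is integrable,
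\begin{equation}\label{eq:count}
N\gm-\log3\le\int\min\{1,\#\cZ_\om^{(N)}/k\}\,\log\#\cZ_\om^{(N)}\,dm .
\end{equation}
The right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\begin{remark}\label{rmk:ext}
A random map can be pulled back to any ergodic $d$-to-one extension of $\sg$, without changing $\Lm$ or $\phi^+$. Averaging an invariant family over the $d$ sheets changes $\cH_n$ by at most $\log d$. So the family is an equilibrium state over the extension if and only if its average is one over $\Om$.
\end{remark}

\begin{proposition}\label{prop:split}
Let $\mu$ be an ergodic diffuse equilibrium state. There is an integer $d$ such that $B(\om,\cdot)$ takes $\mu_\om$-essentially $d$ values $B_{\om,1},\dots,B_{\om,d}$, each with probability $1/d$. The conditional measures $\mu_{\om,j}$ satisfy $(T_\om)_*\mu_{\om,j}=\mu_{\sg\om,\pi_\om j}$ for a measurable permutation $\pi_\om$. The extension $\hat\sg(\om,j)=(\sg\om,\pi_\om j)$ is ergodic, and $\{\mu_{\om,j}\}$ is a primitive equilibrium state over it.
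\end{proposition}

\begin{proof}
Let $\beta(\om,x)=\mu_\om\{x':B(\om,x')=B(\om,x)\}$. By \eqref{eq:B} and invariance, $\beta\circ T\le\beta$, so $\beta$ is a.e.\ constant. If $\beta=0$, Lemma~\ref{lem:count} would apply to any number of copies of $\mu$, which is impossible. So $\beta=1/d$ for an integer $d$. List the $d$ values in lexicographic order.

The map $B\mapsto\overline{T_\om^{-1}B}$ sends the distribution of $B(\sg\om,\cdot)$ to that of $B(\om,\cdot)$. It is therefore a bijection between the two sets of values, and its inverse defines $\pi_\om$. The extension $\hat\sg$ is a factor of $(T,\mu)$, hence ergodic. The last claim follows from Remark~\ref{rmk:ext}.
\end{proof}

We call the measures $\mu_{\om,j}$ the \emph{pieces} of $\mu$.

\section{Construction of equivariant densities and conformal measures}\label{S:constr}

Fix a primitive equilibrium state $\mu$, which is not assumed to be ergodic. Subtract a constant from the potential so that $\Lm=0$ and $\phi^+=-\gm$. Define a finite non-atomic measure $\eta_\om\ge\mu_\om$ by
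\[
\eta_\om(f)=\sum_{k\ge0}e^{-k}\mu_{\sg^k\om}(\cL_\om^{(k)}f).
\]
A set $A$ is $\eta_\om$-null exactly when $\mu_{\sg^k\om}(T_\om^{(k)}A)=0$ for all $k$. So $\cL_\om$ acts on $\eta$-equivalence classes, and it sends non-zero non-negative classes to non-zero ones. For an open interval $J$, the numbers $\mu_{\sg^n\om}(T_\om^{(n)}J)$ increase to $\mu_\om\{x:[x]_\om\cap J\ne\emptyset\}$. By primitivity, $\supp\eta_\om=B_\om$, and for every interval $J$,
\begin{equation}\label{eq:cover}
\eta_\om(J)>0\quad\Longrightarrow\quad\mu_{\sg^n\om}(T_\om^{(n)}J)\to1 .
\end{equation}
Write $\inf^\eta$ for the $\eta$-essential infimum. Cylinders of zero measure contribute nothing modulo $\eta$, so summing \eqref{eq:LYZ} gives
\begin{equation}\label{eq:LYeta}
\|\cL^{(n)}f\|_\eta\le6v_n\|f\|_\eta+3v_n\sum_{Z\in\cZ^{(n)},\ \eta(Z)>0}\inf\nolimits_Z^\eta|f| .
\end{equation}
By \eqref{eq:LYsup}, we also have $\|\cL^{(n)}f\|_\eta\le3W_n\|f\|_\eta$.

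\subsection{Equivariant densities}
Let $G_\om^n(x)$ be the conditional $\mu_\om$-probability of $x$ given $T_\om^{(n)}x$. The transfer operator of $\mu$ is
\[
P_\om^{(n)}f(y)=\sum_{x:\,T_\om^{(n)}x=y}G_\om^n(x)f(x).
\]
The cylinders generate modulo $\mu$, so Rokhlin's formula gives $-\int\log G^n\,d\mu=nh_\mu(T)$.

Let $\cQ_\om$ be the cone of classes $q\ge0$ with $\|q\|_\eta<\infty$ such that, for all $n$ and all bounded Borel $f$,
\begin{equation}\label{eq:star}
\cL_\om^{(n)}(fq)=P_\om^{(n)}f\cdot\cL_\om^{(n)}q\qquad\mu_{\sg^n\om}\text{-a.e.}
\end{equation}
Applying \eqref{eq:star} to $f\circ T_\om$ shows that $\cL_\om\cQ_\om\subset\cQ_{\sg\om}$.

\begin{lemma}\label{lem:q}
The cone $\cQ_\om$ is a ray, spanned by a measurable family $q_\om$ with $\|q_\om\|_\eta=1$. Moreover, $q_\om>0$ $\mu_\om$-a.e., and $\cL_\om q_\om=\lm_\om q_{\sg\om}$ $\eta_{\sg\om}$-a.e., where $\log\lm\in L^1(m)$ and $\int\log\lm\,dm=0$.
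\end{lemma}

\begin{proof}
\emph{Step 1: approximate densities.} For $\ep>0$, let
\[
p_\om^\ep=\sum_{k\ge0}e^{-\ep k}\cL_{\sg^{-k}\om}^{(k)}1\ge1,\qquad
G_\om^{\ep,n}(x)=\frac{e^{-\ep n}g_\om^{(n)}(x)\,p_\om^\ep(x)}{p^\ep_{\sg^n\om}(T_\om^{(n)}x)} .
\]
The series converges in $\|\cdot\|$, because $\Lm=0$. The values of $G^{\ep,n}$ at the preimages of any point add up to at most $1$. In particular, $\log p^\ep-\log p^\ep\circ T^n$ has an integrable upper bound, so its integral is $0$ by Lemma~\ref{lem:temp}(i). Since $\mu$ is an equilibrium state,
\[
\int\log\frac{G^n}{G^{\ep,n}}\,d\mu=-nh_\mu(T)-n\int\phi\,d\mu+\ep n=\ep n .
\]
The left-hand side is an average of relative entropies of a probability vector with respect to a sub-probability vector. Pinsker's inequality gives
\[
\iint\sum_{x:\,T_\om^{(n)}x=y}|G_\om^n(x)-G_\om^{\ep,n}(x)|\,d\mu_{\sg^n\om}(y)\,dm\le\sqrt{2\ep n}.
\]
Take $\ep_j=4^{-j}$. Then for all $n$ and $\mu_{\sg^n\om}$-a.e.\ $y$, we have $G^{\ep_j,n}\to G^n$ at every preimage of $y$.

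\emph{Step 2: compactness.} Let $U^\ep_\om=\|p^\ep_\om\|_\eta/\eta_\om(p_\om^\ep)$, and fix $N$ with $\int\log(6v_N)\,dm<0$. We have
\[
p^\ep_{\sg^N\om}=e^{-\ep N}\cL_\om^{(N)}p_\om^\ep+\sum_{k<N}e^{-\ep k}\cL^{(k)}_{\sg^{N-k}\om}1 .
\]
Use \eqref{eq:LYeta} with $\inf^\eta_Zp^\ep\le\eta(p^\ep)/\eta(Z)$, and note that $\eta(p^\ep)\ge1$ and $\|p^\ep\|_\eta\ge1$. This gives
\[
\|p^\ep_{\sg^N\om}\|_\eta\big/\|p_\om^\ep\|_\eta\le\min\{M_\om,\ 6v_{\om,N}+\beta_\om/U_\om^\ep\},
\]
where $M$ and $\beta$ do not depend on $\ep$, $\beta$ is finite and $\log M\in L^1(m)$. By Lemma~\ref{lem:temp}(i), the logarithm of the left-hand side has integral $0$. If $U^{\ep_j}\to\infty$ a.e., Fatou's lemma would give $0\le\int\log(6v_N)\,dm$, a contradiction. So there are $K$ and a set $\Om_K$ of positive measure on which $U^{\ep_j}_\om\le K$ for infinitely many $j$.

\emph{Step 3: existence.} Let $\om\in\Om_K$, and consider $q^j=p_\om^{\ep_j}/\eta_\om(p_\om^{\ep_j})$ for these $j$. By Helly's theorem, every subsequence has a further subsequence that converges boundedly $\eta_\om$-a.e. Its limit $q$ satisfies $\|q\|_\eta\le K$ and $\eta(q)=1$. For two preimages $x,x'$ of the same point $y$,
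\[
G^{\ep_j,n}(x)\,g^{(n)}(x')q^j(x')=G^{\ep_j,n}(x')\,g^{(n)}(x)q^j(x).
\]
Images of $\eta$-null sets are $\mu$-null, so we may pass to the limit for $\mu_{\sg^n\om}$-a.e.\ $y$. Summing over $x'$ gives $G^n(x)\cL^{(n)}q(y)=g^{(n)}(x)q(x)$. Thus $q\in\cQ_\om$.

\emph{Step 4: uniqueness.} Let $q,q'\in\cQ_\om$ satisfy $\eta(q)=\eta(q')$, and suppose that $w=q-q'\ne0$. As $w$ has bounded variation and zero mean, it is positive on one interval of positive $\eta$-measure and negative on another. By \eqref{eq:cover}, for large $n$ both $\cL^{(n)}w^+$ and $\cL^{(n)}w^-$ are positive on a common set of positive $\mu$-measure. The identity \eqref{eq:star} is linear in $q$, so it holds for $w$. With $f=\ind_{\{w>0\}}$ it shows that $\cL^{(n)}w>0$ on this set. With $f=\ind_{\{w<0\}}$ it shows that $\cL^{(n)}w<0$ there. This is a contradiction.

\emph{Step 5: the equivariant family.} By uniqueness, the whole sequence in Step 3 converges in $L^1(\eta_\om)$, so its limit is measurable on $\Om_K$. For any other $\om$, push the limit forward from the last visit to $\Om_K$. After normalising, we obtain $q_\om$, and $\cL_\om q_\om=\lm_\om q_{\sg\om}$ with $0<\lm_\om\le3W_{\om,1}$.

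Since $q_\om$ is positive on an interval of positive $\eta$-measure, \eqref{eq:cover} gives $\mu_{\sg^n\om}\{q_{\sg^n\om}>0\}\to1$. By recurrence, $q_\om>0$ $\mu_\om$-a.e. Now \eqref{eq:star} with $n=1$ reads
\[
\log q-\log q\circ T=\log G^1-\phi+\log\lm\qquad\mu\text{-a.e.}
\]
The right-hand side has integrable positive part. By Lemma~\ref{lem:temp}(i), $\log\lm$ is integrable, with integral $h_\mu(T)+\int\phi\,d\mu=0$.
\end{proof}

\subsection{Conformal measures and exponential convergence}
Define a $\sigma$-finite measure on $\{q_\om>0\}$ by $\nu_\om=q_\om^{-1}\mu_\om$. By \eqref{eq:star},
\begin{equation}\label{eq:conf}
\cL_\om^{(n)}(hq_\om)=\lm_\om^{(n)}q_{\sg^n\om}P_\om^{(n)}h\quad\mu\text{-a.e.},\qquad\nu_{\sg\om}(\cL_\om(hq_\om))=\lm_\om\nu_\om(hq_\om).
\end{equation}
The first identity shows that $\eta(hq)=0$ whenever $h=0$ $\mu$-a.e. So $\eta$, $\mu$ and $\nu$ are equivalent on $\{q>0\}$. Let
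\[
\cD_\om=\{u:\|u\|_\eta<\infty\text{ and }|u|\le cq_\om\ \eta\text{-a.e.\ for some }c\},\qquad|u|_1=\nu_\om(|u|).
\]
Then $\cL_\om\cD_\om\subset\cD_{\sg\om}$.

\begin{proposition}\label{prop:core}
For $u\in\cD_\om$ we have $|u|_1\le C_\om\|u\|_\eta$. Moreover, the remainder $R_nu=(\lm_\om^{(n)})^{-1}\cL_\om^{(n)}u-\nu_\om(u)q_{\sg^n\om}$ satisfies
\[
\|R_nu\|_\eta+|R_nu|_1\le C_\om r^n\|u\|_\eta .
\]
\end{proposition}

\begin{proof}
Replace $g_\om$ by $g_\om/\lm_\om$. This preserves \eqref{eq:standing}, $\Lm$ and $\phi^+$. Now $\cL q=q$, and on $\cD$ the operator $\cL$ preserves $\nu$ and does not increase $|\cdot|_1$.

Call a cylinder $Z$ \emph{core} if $\eta(Z)>0$ and $\inf_Z^\eta q>0$. In that case $0<\nu(Z)<\infty$. On any other cylinder of positive $\eta$-measure, $\inf_Z^\eta|u|=0$ for all $u\in\cD$. For $u\ge0$, put $\Pi_nu=\sum_Z\ind_Z\inf_Z^\eta u$, where the sum is over the core cylinders in $\cZ^{(n)}$. Let $\beta_{\om,n}<\infty$ be the larger of $\sum_Z\nu(Z)$ and $3v_n\max_Z\nu(Z)^{-1}$, over the same cylinders. By \eqref{eq:LYeta} and \eqref{eq:LYZ},
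\begin{align}
\|\cL^{(n)}u\|_\eta&\le6v_n\|u\|_\eta+\beta_n|u|_1&&(u\in\cD),\label{eq:one}\\
\|\cL^{(n)}(u-\Pi_nu)\|_\eta&\le6v_n\|u\|_\eta,\qquad\nu(\Pi_nu)\le\beta_n\|u\|_\eta&&(0\le u\in\cD).\label{eq:two}
\end{align}

\emph{Step 1: two uniform inequalities.} We find a tempered $A$ and $\theta<1$ such that, for $u\in\cD_\om$,
\begin{equation}\label{eq:unif}
\|\cL_\om^{(n)}u\|_\eta\le A_\om\theta^n\|u\|_\eta+A_{\sg^n\om}|u|_1,\qquad|u|_1\le A_\om\|u\|_\eta .
\end{equation}
Call $\om$ \emph{good} if $6v_{\om,N}\le e^{-N\gm/2}$ and $\beta_{\om,N}\le K$. Let $M_\om=\max\{1,3W_{\om,1}\}$. Put $\chi_\om=-\gm/2$ if $\om$ is good, and $\chi_\om=\log M_\om$ otherwise. Choosing first $N$ and then $K$ large, we make the good set so large that $\int\chi\,dm<0$. Write $\chi[j,n)=\sum_{i=j}^{n-1}\chi_{\sg^i\om}$. By Lemma~\ref{lem:temp}, $e^{\chi[0,n)}\le C_\om r^n$ and $\sum_{j\le n}e^{\chi[j,n)}\le C_{\sg^n\om}$.

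Divide the orbit of $\om$ into consecutive blocks. A block has length $N$ if it starts at a good fibre, and length $1$ otherwise. Use \eqref{eq:one} on the good blocks and the bound $M$ on the others. Since $\chi\ge-\gm/2$, at the end $t$ of any block we have
\[
\|\cL^{(t)}u\|_\eta\le e^{\chi[0,t)}\|u\|_\eta+K|u|_1\sum_{j\le t}e^{\chi[j,t)} .
\]
The same bound holds at any time $n$, up to the tempered factor $\prod_{i=n-N}^{n-1}e^{\gm/2}M_{\sg^i\om}$. This proves the first inequality in \eqref{eq:unif}.

For the second, we may assume that $0\le u\le cq$. Start from $u_0=u$. Across a good block put $u_{t+N}=\cL^{(N)}(u_t-\Pi_Nu_t)$, and across any other block put $u_{t+1}=\cL u_t$. Then $0\le u_t\le cq$. By \eqref{eq:two},
\[
\|u_t\|_\eta\le e^{\chi[0,t)}\|u\|_\eta,\qquad\nu(u)\le\nu(u_t)+K\|u\|_\eta\sum_{j\ge0}e^{\chi[0,j)} .
\]
For every $\delta>0$ we have $\nu(u_t)\le c\,\mu_{\sg^t\om}\{q<\delta\}+\|u_t\|_\eta/\delta$. By Egorov's theorem, $\mu_\om\{q<\delta\}\to0$ as $\delta\to0$ uniformly on a set of measure greater than $1-1/N$. The ends of blocks have gaps at most $N$, so by Birkhoff's theorem infinitely many of them fall in this set. Hence $\liminf\nu(u_t)=0$, which proves \eqref{eq:unif}.

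\emph{Step 2: cancellation.} Fix $a>0$. We find measurable $L(\om)\in\NN$ and $\kappa(\om)\in(0,1)$ such that, for $u\in\cD_\om$,
\begin{equation}\label{eq:doeblin}
\nu(u)=0,\quad\|u\|_\eta\le a|u|_1\quad\Longrightarrow\quad|\cL_\om^{(L(\om))}u|_1\le(1-\kappa(\om))|u|_1 .
\end{equation}
Since $A$ is tempered, there is $n=n(\om)$ with $24a\,v_{\om,n}A_{\sg^n\om}\le1$. We have $\nu(u^\pm)=|u|_1/2$, so \eqref{eq:two} and \eqref{eq:unif} give
\[
\nu(\Pi_nu^\pm)\ge\tfrac12|u|_1-6v_{\om,n}A_{\sg^n\om}\|u\|_\eta\ge\tfrac14|u|_1 .
\]
Hence there are core cylinders $Z^\pm\in\cZ^{(n)}$ with $u^\pm\ge|u|_1/(4\beta_n)$ on $Z^\pm$. By \eqref{eq:cover}, there is $L=L(\om)$ such that $\mu(T^{(L)}Z)>1/2$ for each of the finitely many core cylinders $Z\in\cZ^{(n)}$. Then $\nu(\min\{\cL^{(L)}\ind_Z,\cL^{(L)}\ind_{Z'}\})>0$ for every pair of them. Now \eqref{eq:doeblin} follows from the identity
\[
|\cL^{(L)}u|_1=|u|_1-2\nu\big(\min\{\cL^{(L)}u^+,\cL^{(L)}u^-\}\big).
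\]

\emph{Step 3: iteration.} Take $K'$ with $m\{A\le K'\}>0$, and let $a=4K'$. Choose constants $L,\kappa$ with $K'\theta^L\le1/2$, and a set $\Om_0\subset\{A\le K'\}$ of positive measure on which $L(\om)\le L$ and $\kappa(\om)\ge\kappa>0$. Let $t_0<t_1<\cdots$ be the first visit of the orbit of $\om$ to $\Om_0$ and every $L$th visit after it. For $u\in\cD_\om$ with $\nu(u)=0$, put $x_i=\|\cL^{(t_i)}u\|_\eta$ and $y_i=|\cL^{(t_i)}u|_1$. Then
\[
x_{i+1}\le\tfrac12x_i+K'y_i,\qquad y_{i+1}\le(1-\kappa)y_i+\frac{\kappa}{4K'}x_i .
\]
The first inequality is \eqref{eq:unif}. The second follows from \eqref{eq:doeblin} if $x_i\le ay_i$, and from $y_{i+1}\le y_i$ otherwise. Therefore $z_i=y_i+\frac{3\kappa}{4K'}x_i$ satisfies
\[
z_{i+1}\le\max\{1-\kappa/4,\ 5/6\}\,z_i,
\]
and $z_0\le C_\om\|u\|_\eta$ by \eqref{eq:unif}. Visits to $\Om_0$ have positive frequency, and $|\cL^{(n)}u|_1$ does not increase with $n$. So Lemma~\ref{lem:temp}(iii) gives $|\cL^{(n)}u|_1\le C_\om r^n\|u\|_\eta$. Applying \eqref{eq:unif} from time $\lfloor n/2\rfloor$ to time $n$ gives the same kind of bound for $\|\cL^{(n)}u\|_\eta$. For general $u$, apply this to $u-\nu(u)q$.
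\end{proof}

\begin{corollary}\label{cor:mix}
For $h\in\BV$,
\[
\big|\mu_\om(f\circ T_\om^{(n)}\cdot h)-\mu_{\sg^n\om}(f)\mu_\om(h)\big|\le C_\om r^n\|h\|_\BV\min\big\{\|f\|_{L^\infty(\mu_{\sg^n\om})},\|f\|_{L^1(\nu_{\sg^n\om})}\big\}.
\]
Every primitive equilibrium state is ergodic. Two primitive equilibrium states with the same sets $B_\om$ coincide.
\end{corollary}

\begin{proof}
By \eqref{eq:conf}, the difference on the left equals $\nu(f\cdot R_n(hq))$, and $\|hq\|_\eta\le\|h\|_\BV$. This proves the estimate. By density, $\|P_\om^{(n)}h-\mu_\om(h)\|_{L^1(\mu)}\to0$ for every $h\in L^1(\mu_\om)$. If $h$ is the indicator of a $T$-invariant set, then $P^{(n)}_\om h_\om=h_{\sg^n\om}$ and $\mu_\om(h_\om)$ is constant. By recurrence, $h$ is constant. Finally, the average of two primitive states with the same sets $B_\om$ is primitive, hence ergodic, so the two states are equal.
\end{proof}

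\section{Main results}\label{S:main}

\subsection{Equilibrium states and exponential decay of correlations}

\begin{theorem}\label{thm:finite}
Assume that the potential is contracting. Then $\Lm=\max_{\mu\in\cP}\big(h_\mu(T)+\int\phi\,d\mu\big)$. The equilibrium states are all diffuse, and they are the convex combinations of finitely many ergodic ones.

Let $\mu_{\om,1},\dots,\mu_{\om,D}$ be the pieces of all the ergodic equilibrium states, and let $\pi_\om$ be the resulting permutation of $\{1,\dots,D\}$. The sets $B_{\om,1},\dots,B_{\om,D}$ are distinct. Over the extension by $\pi$, each piece has the form $\mu_{\om,j}=q_{\om,j}\nu_{\om,j}$, with a density of bounded variation and a $\sigma$-finite conformal measure as in Lemma~\ref{lem:q} and \eqref{eq:conf}. It satisfies the decay of correlations in Corollary~\ref{cor:mix}.
\end{theorem}

\begin{proof}
The variational principle is Proposition~\ref{prop:VP}, which also shows that the extreme points of $\cE$ give ergodic diffuse equilibrium states. Let $\mu$ and $\mu'$ be two of these, and suppose that with positive probability they have a common set $B$.

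Identify the extension in Proposition~\ref{prop:split} for $\mu$ with the set of pairs $(\om,B_{\om,j})$. Its inverse map is $(\sg\om,B)\mapsto(\om,\overline{T_\om^{-1}B})$, and this formula does not involve $\mu$. So the pairs that also belong to $\mu'$ form an invariant set, which has full measure by ergodicity. By symmetry, the two extensions coincide. Over this extension we have two primitive states with the same sets $B$, so $\mu=\mu'$ by Corollary~\ref{cor:mix}.

Thus the pieces of any finite collection of extreme points have distinct sets $B$. By Lemma~\ref{lem:count}, there are at most $D_*$ of them. Hence $\cE$ has finitely many extreme points, and it is their convex hull by the Krein--Milman theorem. All its elements have non-atomic fibres, so Proposition~\ref{prop:VP} identifies $\cE$ with the set of equilibrium states. The remaining claims follow by applying \S\ref{S:constr} over each extension.
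\end{proof}

The pieces are mutually singular, since their sets $B$ differ. By Lemma~\ref{lem:temp}(ii), the decay of correlations also holds from $\sg^{-n}\om$ to $\om$. If $\#\cZ_\om\le b$, then \eqref{eq:count} gives the explicit bound $D\le Nb^N\log b/(N\gm-\log3)$ for every $N>\gm^{-1}\log3$.

\subsection{Normal form and the top Lyapunov exponent}

\begin{lemma}\label{lem:gap}
Assume that the potential is contracting, and let $\cJ$ be a hereditary family. If $\mu_\om(J)=0$ for every equilibrium state $\mu$ and every $J\in\cJ_\om$, then $\Lm(\cJ)<\Lm$.
\end{lemma}

\begin{proof}
Suppose that $\Lm(\cJ)=\Lm$. Choose $J=J_\om^n\in\cJ_\om$ measurably with $S_{\om,n}(J)\ge S_{\om,n}(\cJ)/2$, and let
\[
\rho_\om^n(w)=\sup_{Z_\om(w)\cap J}g_\om^{(n)}\big/S_{\om,n}(J).
\]
Then $F_n(\rho^n)\ge n\Lm-\log2$, and therefore $\cH_n(\rho^n)\ge n\gm-o(n)$. By Lemma~\ref{lem:avg} and Theorem~\ref{thm:finite}, the averages $\bar\rho^{\,n,k}$ converge along a subnet to the law of an equilibrium state.

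Given the first $j$ letters $w$, the cylinder of the next $N$ letters meets the interval $T^{(j)}(J\cap Z(w))$, which belongs to $\cJ_{\sg^j\om}$. So \eqref{eq:three} bounds $\cH_{j+N}(\rho^n)-\cH_j(\rho^n)$. Summing over $0\le j\le n-N$ gives
\[
\frac{N\cH_n(\rho^n)-O(N^2)}{n-N+1}\le\log3+\int\bar\rho_\om^{\,n,N}\{w:Z_\om(w)\in\cJ_\om\}\,\log\#\cZ_\om^{(N)}\,dm .
\]
By hypothesis, the integral tends to $0$ along the subnet. Thus $N\gm\le\log3$ for every $N$, which is false.
\end{proof}

To state the normal form, we first remove the permutations. Extend $\sg$ by the symmetric group, through $(\om,\alpha)\mapsto(\sg\om,\pi_\om\alpha)$. Pass to one of the finitely many ergodic components, and label the pieces by $\mu_{(\om,\alpha),j}=\mu_{\om,\alpha(j)}$. We call this the \emph{labelled base}, and denote it again by $(\Om,\sg)$.

Over the labelled base each $\mu_j$ is invariant. The average of the $\mu_j$ is an equilibrium state, so each $\mu_j$ is one; it is primitive, hence ergodic. By Remark~\ref{rmk:ext}, every equilibrium state over the labelled base is bounded by a multiple of $\sum_j\mu_j$. It is therefore a convex combination of the $\mu_j$.

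Let $\eta_j,q_j,\nu_j,\lm_j$ be the objects of \S\ref{S:constr} for $\mu_j$. If $\Lm\neq0$, we multiply $\lm_j$ by $e^\Lm$ to undo the normalisation. By \eqref{eq:B} and ergodicity, whether $B_{\om,i}\subset B_{\om,j}$ does not depend on $\om$. Order the pieces so that $B_i\not\subset B_j$ whenever $i>j$.

\begin{theorem}\label{thm:normal}
Assume that the potential is contracting. Over the labelled base there are subspaces $\BV=V_\om^0\supset V_\om^1\supset\dots\supset V_\om^D$ with $\cL_\om V^t_\om\subset V^t_{\sg\om}$, and non-zero bounded functionals $\ell_{\om,t}$ on $V_\om^{t-1}$ with kernel $V_\om^t$, such that
\[
\ell_{\sg\om,t}(\cL_\om f)=\lm_{\om,t}\ell_{\om,t}(f)\qquad(f\in V_\om^{t-1}),\qquad\int\log\lm_{\om,t}\,dm=\Lm .
\]
For $f\in V_\om^D$ we have $\|\cL_\om^{(n)}f\|_\BV\le C_\om r^ne^{n\Lm}\|f\|_\BV$. For every other $f\in\BV$ we have $\frac1n\log\|\cL_\om^{(n)}f\|_\BV\to\Lm$.
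\end{theorem}

The last two statements describe $V^D_\om$ without reference to labels. So the top exponent is $\Lm$, with multiplicity $D$, over the original base as well.

\begin{proof}
Normalise so that $\Lm=0$. By \eqref{eq:order}, $\mu_{\om,i}$-a.e.\ point lies outside $B_{\om,j}$ for all $j<i$. So we can choose measurably a rational open interval $Y_{\om,i}$ with
\[
\mu_i(Y_i)>0,\qquad\inf\nolimits_{Y_i}^{\eta_i}q_i>0,\qquad\eta_j(Y_i)=0\quad(j<i).
\]
Put $\zeta_t=\eta_1+\dots+\eta_t$, with $\zeta_0=0$. We construct $V^t$ by induction, together with the following two properties, which are trivial for $t=0$:
\begin{itemize}
\item $V^t$ contains every function that vanishes $\zeta_t$-a.e.;
\item for $f\in V^t$, we have $|\cL^{(n)}f|\le C_\om r^n\|f\|$ $\zeta_t$-a.e.
\end{itemize}
Let $1\le t\le D+1$, and suppose that $V^{t-1}$ has been constructed. Add $\overline{Y_t},\dots,\overline{Y_D}$ to the hole, and let $\cK$ be the transfer operator of the new system. This system satisfies \eqref{eq:standing}. For $t=D+1$ we have $\cK=\cL$.

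\emph{Step 1: a pressure gap.} The $\zeta_{t-1}$-null intervals form a hereditary family $\cJ$. We claim that, for the new system, the pressure is at most $0$ and $\Lm(\cJ)<0$. This is clear if the new pressure is negative. Otherwise the new potential is contracting. Its equilibrium states belong to $\cP$, so the new pressure is $0$ and they are equilibrium states of the original system. They give no mass to $Y_t,\dots,Y_D$, so they are combinations of $\mu_1,\dots,\mu_{t-1}$. Lemma~\ref{lem:gap} proves the claim.

\emph{Step 2: decay under $\cK$.} Let $f\in V^{t-1}$ and $k=\lfloor n/2\rfloor$. The added holes are $\zeta_{t-1}$-null, so $\cK^{(k)}f=\cL^{(k)}f$ $\zeta_{t-1}$-a.e. Truncating at the level $\delta=C_\om r^k\|f\|$, we write $\cK^{(k)}f=f'+f''$, where
\[
\sup|f'|\le\delta,\qquad f''=0\ \ \zeta_{t-1}\text{-a.e.},\qquad\|f''\|\le\|\cK^{(k)}f\|.
\]
Then $\sup|\cK^{(n-k)}f'|\le\delta S_{\sg^k\om,n-k}$. By Lemma~\ref{lem:null} and Step 1, $\sup|\cK^{(n-k)}f''|$ is exponentially small as well. Lemma~\ref{lem:supBV} now gives
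\begin{equation}\label{eq:K}
\|\cK_\om^{(n)}f\|\le C_\om r^n\|f\|\qquad(f\in V_\om^{t-1}).
\end{equation}
For $t=D+1$, this is the asserted decay on $V^D$.

\emph{Step 3: the next functional.} Let $t\le D$ and $f\in V^{t-1}$. The function $f_j=\ind_{Y_t}\cK^{(j)}f$ belongs to the space $\cD_{\sg^j\om}$ of the piece $\mu_t$. The intervals $Y_i$ with $i>t$ are $\eta_t$-null. Decomposing orbits by their first visit to $Y_t$, we get
\[
\cL_\om^{(n)}f=\cK_\om^{(n)}f+\sum_{j<n}\cL_{\sg^j\om}^{(n-j)}f_j\qquad\eta_t\text{-a.e.}
\]
Define
\begin{equation}\label{eq:ell}
\ell_{\om,t}(f)=\sum_{j\ge0}(\lm_{\om,t}^{(j)})^{-1}\nu_{\sg^j\om,t}(f_j).
\end{equation}
By \eqref{eq:K} and Proposition~\ref{prop:core}, the series converges exponentially, $|\ell_t(f)|\le C_\om\|f\|$, and
\begin{equation}\label{eq:E}
\big\|\cL_\om^{(n)}f-\lm_{\om,t}^{(n)}\ell_{\om,t}(f)q_{\sg^n\om,t}\big\|_{\eta_t}\le C_\om r^n\|f\| .
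\end{equation}
Here $\|q_t\|_{\eta_t}=1$ and $\lm_t^{(n)}=e^{o(n)}$. Comparing \eqref{eq:E} for $f$ and for $\cL_\om f$ therefore gives $\ell_t(\cL f)=\lm_t\ell_t(f)$.

The functional $\ell_t$ vanishes on functions that are zero $\eta_t$-a.e. It is non-zero, because $\ind_{Y_t}\in V^{t-1}$ and $\ell_t(\ind_{Y_t})\ge\nu_t(Y_t)>0$. So $V^t=\ker\ell_t$ has the two required properties, and the induction is complete.

Finally, if $f\in V^{t-1}\setminus V^t$, then \eqref{eq:E} shows that the exponent of $f$ is at least $0$. By \eqref{eq:LYsup}, it is at most $0$.
\end{proof}

This completes the proof of part (A) of the Main Theorem.

\subsection{Random Ruelle--Perron--Frobenius decomposition}

\begin{theorem}\label{thm:rpf}
An RPF decomposition exists if and only if the potential is contracting and $D=1$. In that case the decomposition is unique, $\int\log\lm\,dm=\Lm$, and $\psi\nu$ is the only equilibrium state.
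\end{theorem}

\begin{proof}
Assume that the potential is contracting and $D=1$, and normalise so that $\Lm=0$. By \eqref{eq:ell}, $\ell=\ell_1$ is a finite non-atomic measure, absolutely continuous with respect to $\eta_1$. Comparing \eqref{eq:E} with Proposition~\ref{prop:core} shows that $\ell=\nu_1$ on $\cD$. Hence $q_1\ell=\mu_1$ and $1\le\ell_\om(1)\le C_\om$. Put
\[
\nu_\om=\frac{\ell_\om}{\ell_\om(1)},\qquad\lm_\om=\nu_{\sg\om}(\cL_\om1)=\lm_{\om,1}\frac{\ell_\om(1)}{\ell_{\sg\om}(1)} .
\]
Then $\nu$ is conformal with multipliers $\lm$. Since $\lm_\om\le S_{\om,1}$, Lemma~\ref{lem:temp}(i) shows that $\log\lm$ is integrable with integral $0$.

Let $\psi_\om^n=(\lm^{(n)}_{\sg^{-n}\om})^{-1}\cL^{(n)}_{\sg^{-n}\om}1$. The difference $\psi^{n+1}-\psi^n$ is the normalised $n$th image of $\lm^{-1}\cL1-1$, which lies in $\ker\nu=V^1$. By Theorem~\ref{thm:normal}, $\psi^n_\om$ converges exponentially in $\BV$. The limit $\psi_\om\ge0$ has tempered norm, and satisfies $\nu(\psi)=1$ and $\cL\psi=\lm\psi$. Applying Theorem~\ref{thm:normal} to $f-\nu(f)\psi$ gives \eqref{eq:rpf}. By \eqref{eq:E}, $\psi=\ell(1)q_1$ $\eta_1$-a.e., so $\psi\nu=\mu_1$.

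Conversely, let $(\psi,\nu,\lm)$ be an RPF decomposition, and put $\Lm'=\int\log\lm\,dm$. Since $\lm^{(n)}=\nu(\cL^{(n)}1)\le S_n$, we have $\Lm'\le\Lm$. The weight $g^{(n)}$ is lower semicontinuous and $\nu$ is non-atomic. So there is an open interval $J$ with $g^{(n)}\ge\frac12\sup g^{(n)}$ on $J$ and $\nu(J)\le r^n$. By \eqref{eq:rpf},
\[
\tfrac12\sup g_\om^{(n)}\le\|\cL_\om^{(n)}\ind_J\|_\BV\le\lm_\om^{(n)}r^n\big(3C_\om+\|\psi_{\sg^n\om}\|_\BV\big).
\]
Thus $\phi^+\le\Lm'+\log r<\Lm$, and the potential is contracting. Again by \eqref{eq:rpf}, the top exponent is $\Lm'$, and the functions of smaller exponent form the hyperplane $\ker\nu$. Theorem~\ref{thm:normal} gives $\Lm'=\Lm$, $D=1$ and $\ker\nu=V^1$. This determines $\nu$, then $\lm=\nu(\cL1)$, and then $\psi=\lim\psi^n$.
\end{proof}

\begin{theorem}\label{thm:positive}
Assume that $I\setminus T_\om X_\om$ is finite and that $\inf_{X_\om}\phi_\om\in L^1(m)$. Then an RPF decomposition with $\Einf\psi_\om>0$ exists if and only if $\Lnc<\Lm$.

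In that case, put $q_\om=\psi_\om/\Einf\psi_\om$. For $0\le f\in\BV$,
\begin{equation}\label{eq:limits}
q_\om=\lim_{n\to\infty}\frac{\cL^{(n)}_{\sg^{-n}\om}1}{\Einf\cL^{(n)}_{\sg^{-n}\om}1},\qquad\nu_\om(f)=\lim_{n\to\infty}\frac{\Einf\cL_\om^{(n)}f}{\Einf\cL_\om^{(n)}1}.
\end{equation}
The multipliers $\lm_\om^+=\lm_\om$ and $\lm_\om^-=\Einf\cL_\om q_\om$ satisfy $\int\log\lm^\pm dm=\Lm$. The measure $\mu=\psi\nu$ is the only equilibrium state. For $f\in L^1(\nu_{\sg^n\om})$ and $h\in\BV$,
\begin{equation}\label{eq:doc}
\big|\mu_\om(f\circ T_\om^{(n)}\cdot h)-\mu_{\sg^n\om}(f)\mu_\om(h)\big|\le C_\om r^n\|f\|_{L^1(\nu_{\sg^n\om})}\|h\|_\BV,
\end{equation}
and the corresponding bound holds from $\sg^{-n}\om$ to $\om$.
\end{theorem}

\begin{proof}
Suppose that $\Lnc<\Lm$. Since $\phi^+\le\Lnc$, the potential is contracting, and we normalise so that $\Lm=0$. If $J$ is non-covering, then $\sup\cL^{(n)}\ind_J\le S_n(J)\le C_\om r^n$. So $\ind_J\in V^D$, by Lemma~\ref{lem:supBV}. If $D\ge2$, the interval $Y_2$ in the proof of Theorem~\ref{thm:normal} is $\eta_1$-null, hence non-covering. But $\ind_{Y_2}\notin V^2$, a contradiction. Thus $D=1$, Theorem~\ref{thm:rpf} applies, and every interval with $\nu(J)>0$ is covering.

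Since $\nu(\psi)=1$, the function $\psi_\om$ is bounded below by a positive constant on one such interval. Hence $\Einf\psi_{\sg^n\om}>0$ for all large $n$. By recurrence, $\Einf\psi_\om>0$ a.e.

Conversely, take an RPF decomposition with $\Einf\psi>0$. We have
\[
\lm_\om\Einf\psi_{\sg\om}\ge\inf\nolimits_{X_\om}g_\om\cdot\Einf\psi_\om .
\]
By Lemma~\ref{lem:temp}(i), $\Einf\psi$ is tempered and $\int\log\lm^-dm=\int\log\lm\,dm$. Now \eqref{eq:rpf} gives \eqref{eq:limits}, and shows that every interval with $\nu(J)>0$ is covering. So the non-covering intervals are null for the unique equilibrium state $\psi\nu$, and Lemma~\ref{lem:gap} gives $\Lnc<\Lm$. Finally, \eqref{eq:doc} follows by applying \eqref{eq:rpf} to $h\psi_\om$ and integrating against $f\nu_{\sg^n\om}$.
\end{proof}

It remains to compare this criterion with that of \cite{AFGTV}. Call $Z\in\cZ_\om^{(n)}$ \emph{full} if its image under $T_\om^{(n)}$ is the interior of $I$. Let $b^{(n)}_{\om,f}$ be the number of full cylinders, and let $\xi_\om^{(n)}$ be the largest number of consecutive non-full ones. The maps in \cite{AFGTV} have a full branch and satisfy the assumptions of Theorem~\ref{thm:positive}. A strongly contracting potential satisfies, for some $n$,
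\begin{equation}\label{eq:strong}
\int\log\frac{3(1+2\xi_\om^{(n)})\prod_{j<n}\sup g_{\sg^j\om}}{b_{\om,f}^{(n)}\Einf_{X_{\om,n}}g_\om^{(n)}}\,dm<0 .
\end{equation}

\begin{corollary}\label{cor:xi}
If $\int\log\big((2+\xi_\om^{(n)})\sup g_\om^{(n)}\big)\,dm<n\Lm$ for some $n$, then $\Lnc<\Lm$. In particular, this holds for every strongly contracting potential.
\end{corollary}

\begin{proof}
A non-covering interval $J$ contains no full cylinder, so it meets at most $2+\xi^{(n)}$ cylinders. Hence $S_n(J)\le(2+\xi^{(n)})\sup g^{(n)}$, and the first claim follows from submultiplicativity. Concatenations of full cylinders are full cylinders, so
\[
n\Lm\ge\int\log\big(b_{\om,f}^{(n)}\Einf_{X_{\om,n}}g_\om^{(n)}\big)\,dm .
\]
Thus \eqref{eq:strong} implies the hypothesis.
\end{proof}

Theorems~\ref{thm:rpf} and~\ref{thm:positive} and Corollary~\ref{cor:xi} prove parts (B) and (C) of the Main Theorem.

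\section{Examples}\label{S:examples}

\subsection{Non-transitive systems}

\begin{example}[A transition]
Let $T_\om$ have two affine branches that map a fixed interval $J_0\subsetneq I$ onto itself, and $b\ge2$ full affine branches outside $J_0$. Let $\phi_\om=s_\om$ on $J_0$ and $\phi_\om=0$ on the other branches, where $s\in L^1(m)$ has mean $\bar s$. Sorting cylinders by their time of entry into $J_0$ gives
\[
S_{\om,n}=\sum_{j=0}^nb^j\,2^{n-j}\exp\sum_{i=j}^{n-1}s_{\sg^i\om}.
\]
A non-covering interval meets at most two full cylinders of each length $j$, so for it the factor $b^j$ may be replaced by $2$. It follows that
\[
\phi^+=\max\{0,\bar s\},\qquad\Lm=\max\{\log b,\ \bar s+\log2\},\qquad\Lnc=\max\{0,\ \bar s+\log2\}.
\]
The potential is always contracting, and there are three cases.
\begin{itemize}
\item If $\bar s<\log(b/2)$, there is an RPF decomposition with $\Einf\psi>0$.
\item If $\bar s=\log(b/2)$, the uniform Bernoulli measures on the inner branches and on the outer branches are both equilibrium states. There is no RPF decomposition.
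\item If $\bar s>\log(b/2)$, every equilibrium state is carried by $J_0$, where $B(\om,x)$ does not depend on $x$. So $D=1$, and there is an RPF decomposition whose density vanishes outside $J_0$.
\end{itemize}
By contrast, \eqref{eq:strong} requires $\int\max\{s_\om,0\}\,dm<\log(b/2)$. This fails for every value of $\bar s$ once $s$ fluctuates enough.
\end{example}

\begin{example}[The finite extension is needed]
Let $\sg$ be the fair Bernoulli shift on $\{0,1\}^{\mathbb Z}$, and let $I_0,I_1$ be the two halves of $I$. Let $T_\om$ map $I_j$ onto $I_{j+\om_0}$ by two affine branches, with indices modulo $2$. Put $\phi=(-1)^j$ on $I_j$.

Along an orbit of the extension $\hat\sg(\om,j)=(\sg\om,j+\om_0)$, the indices $j$ are independent fair coin tosses. So $\hat\sg$ is ergodic, and the Birkhoff sums of $\phi$ form a simple random walk. Hence $\phi^+=0$ and $\Lm=\log2$. The only possible sets $B$ are the two closed halves, and $\hat\sg$ has no invariant section. Therefore there is exactly one equilibrium state, and it has two pieces.

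Suppose that $\nu_\om$ were a non-atomic conformal probability measure over $\Om$, with multipliers $\lm_\om>0$. Then
\[
2e^{(-1)^j}\nu_{\sg\om}(I_{j+\om_0})=\lm_\om\nu_\om(I_j).
\]
By ergodicity of $\hat\sg$, both halves have positive measure. The function $u(\om,j)=\log\big(\nu_\om(I_j)/\nu_\om(I_{1-j})\big)$ then satisfies $u-u\circ\hat\sg=2(-1)^j$. This would make the distributions of a simple random walk tight, which is false.
\end{example}

\subsection{Random intermittent maps}

\begin{example}
Let $\alpha:\Om\to(0,1]$ be measurable. Consider the maps of \cite{LSV99},
\[
T_\om(x)=\begin{cases}x\big(1+(2x)^{\alpha_\om}\big),&0<x<\frac12,\\2x-1,&\frac12<x<1,\end{cases}
\]
with the potential $-t\log T_\om'$, where $t\ge0$. We show that an RPF decomposition exists if and only if $t<1$, and that Theorem~\ref{thm:positive} then applies. All cylinders are full and $\sup g^{(n)}=1$. By Theorem~\ref{thm:rpf} and Corollary~\ref{cor:xi}, it is enough to show that $\Lm>0$ exactly when $t<1$.

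We first bound the distortion. For $x'<x$ in the same branch,
\[
1\le\frac{T'(x)}{T'(x')}\le\Big(\frac{T(x)/x}{T(x')/x'}\Big)^2 .
\]
On the left branch, this holds because $\log(1+(1+\alpha)a)-2\log(1+a)$ decreases in $a=(2x)^\alpha$. On the right branch, it holds because $T(x)/x$ increases. Write $\mathsf L$ and $\mathsf R$ for the two branches. Telescoping over the first $n-1$ steps shows that $(T^{(n)})'$ varies by a factor of at most $4$ on any cylinder $Z$ whose word ends in $\mathsf R$. On such a cylinder, $|Z|/4\le1/(T^{(n)})'\le4|Z|$.

Let $t\ge1$. Every word consists of a word ending in $\mathsf R$, or the empty word, followed by copies of $\mathsf L$. Hence $S_n\le1+4n$, and $\Lm=0$.

Let $t<1$, and choose $M$ with $2^{(1-t)M}\ge16$. Since $T_\om(x)\ge x(1+2x)$ on the left branch, the length of the cylinder $\mathsf L^k$ tends to $0$ uniformly in $\om$. By the distortion bound, we can fix $k$ so that the words
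\[
\mathsf L^{i_1}\mathsf R\cdots\mathsf L^{i_M}\mathsf R,\qquad0\le i_1,\dots,i_M<k,
\]
have cylinders of total length at least $1/2$, for every $\om$. On such a cylinder $Z$ the derivative is at least $2^M$, so the weight is at least $2^{(1-t)M}|Z|/4\ge4|Z|$. The infima of these weights therefore add up to at least $2$. Concatenating $j$ such words gives $\sum_{n\le jkM}S_{\om,n}\ge2^j$. Thus $\Lm\ge(\log2)/(kM)>0$.
\end{example}

\end{document}
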